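\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathcal{A}}
\def\c{\mathfrak{c}}
\def\uD{\underline{\Delta}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Poincar\'e--Lefschetz duality for Floer--Novikov complexes over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Usher proved that the pairing between the filtered homologies of a Floer--Novikov complex and of its opposite is nondegenerate when the Novikov ring is a field. We prove a duality isomorphism over any Noetherian ring, in any action window, and without requiring the period map to be injective or the deck group to be abelian. Over $\Z$ this gives a universal coefficient theorem and exact duality formulas for spectral numbers and boundary depth. It also shows that integral spectral invariants in Hamiltonian Floer theory are determined by those with finite coefficients. We determine exactly when Usher's statement holds unchanged in the Noetherian setting, give a necessary and sufficient condition for duality over coherent rings, and show that duality is false over arbitrary rings.
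\end{abstract}
\maketitle

For a Morse function $f$ on a closed oriented manifold, Poincar\'e--Lefschetz duality for a sublevel set comes from a comparison of the Morse complexes of $f$ and $-f$. Over a field the result is a nondegenerate intersection pairing. Over $\Z$ there is also a linking pairing on torsion. The two can be treated together by giving the complex of $-f$ coefficients in $\Q/\Z$: the homology of one complex is then the character group of the homology of the other. All of this follows from the universal coefficient theorem, since one complex is the dual of the other.

In Novikov theory and Floer theory the same reasoning applies as long as the period group is discrete, and it was used in this way by Entov and Polterovich \cite{EP} and by Ostrover \cite{Ost}. When the periods are dense, the opposite complex is only a small part of the dual complex. Usher \cite[Theorem 1.3]{U10} showed that the pairing on filtered homology is nevertheless nondegenerate, provided that the ground ring is a field, the deck group is finitely generated and abelian, and the period map is injective in degree zero. These hypotheses make the Novikov ring a field, and the proof uses orthonormal bases and projections over that field. The later work known to us on dense periods also takes place over a Novikov field. Fukaya, Oh, Ohta and Ono \cite{FOOO} obtain duality for bulk-deformed spectral invariants. Usher and Zhang \cite{UZ} split the complex into elementary summands and compute the barcode of its dual; over a Novikov field, the duality statements below can be read off from their normal form.

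Over $\Z$ there is no such splitting, and the familiar duality formula for spectral invariants is false. Kawamoto and Shelukhin \cite[Theorem C]{KS} proved that on monotone manifolds it holds up to an error bounded by a ``torsion depth''; see also Leclercq and Zapolsky \cite{LZ} for an inequality valid over rings. Bai and Xu \cite{BX} have now constructed integral Floer complexes on all closed symplectic manifolds, with a Poincar\'e pairing on total homology that they show to be nondegenerate over fields. One would therefore like to have filtered duality over $\Z$ for arbitrary periods.

Our main result, Theorem \ref{main}, provides this. Let $R$ be the ground ring, and let $N$ be the group of deck transformations that preserve both action and grading. If $R[N]$ is Noetherian, then in every action window the homology of the opposite complex, with coefficients in any injective module, is \emph{isomorphic} to the continuous dual of the homology of the original complex. The latter homology is Hausdorff, so the pairing is nondegenerate when the injective module is a cogenerator. Usher's theorem is the case where $R$ is a field, $N$ is trivial and the window is $(\alpha,\infty)$. One consequence (Corollary \ref{finite}) is the formula
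\[ c_{\Z}(a,H)=\max_{q\text{ a prime power}}c_{\Z/q}(a,H) \]
for the spectral invariants of a nondegenerate Hamiltonian $H$ on any closed symplectic manifold. Another is a duality formula for $c_{\Z}$ with no error term.

It is natural to ask whether the remaining hypotheses can be removed. They cannot simply be dropped (Theorem \ref{sharp}): the coefficient module must be an injective cogenerator, and over a suitable commutative ring nondegeneracy fails for every coefficient module. The Noetherian condition is not necessary, however. Duality also holds when $R$ is a field and $N$ is free, and over any coherent ring we characterize the complexes for which it holds (Theorem \ref{criterion}). We do not give a characterization over noncoherent rings.

The proofs use division by leading terms, as in the theory of standard bases. Usher used this technique in \cite{U08} to prove the existence of best approximations and the finiteness of boundary depth over Noetherian rings, and Lemma \ref{division} refines those results. What is new is that only finitely many differentials of the action spectral sequence are nonzero in each degree, and that as a result all the action levels occurring in a primitive can be controlled. Dualizing into an injective module is classical, as is the use of linear topologies; for the latter in Floer theory see \cite{CO}.

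Section \ref{setup} sets up the algebra, states the theorems and derives their corollaries. Section \ref{proofs} proves the theorems.

\section{Setup and statements of main results}\label{setup}

\subsection{Floer--Novikov complexes over a ring}

Let $R$ be a nonzero ring with unit, and let $\Gamma$ be a group with homomorphisms $\omega\co\Gamma\to\R$ and $\deg\co\Gamma\to\Z$. Neither $R$ nor $\Gamma$ need be commutative. Put
\[ \Gamma_0=\ker(\deg),\qquad N=\Gamma_0\cap\ker\omega. \]
Unless otherwise stated, ``module'' means left $R[N]$-module. In the usual setup of Hamiltonian Floer theory $N$ is trivial, so that $R[N]=R$.

Extending the definition in \cite{U10}, a \emph{graded filtered Floer--Novikov complex} $\c$ consists of the following data.
\begin{enumerate}
\item A free left $\Gamma$-set $P$ with finitely many orbits, and functions $\A\co P\to\R$ and $gr\co P\to\Z$ with $\A(gp)=\A(p)-\omega(g)$ and $gr(gp)=gr(p)-\deg(g)$. We write $P_k=gr^{-1}(k)$, and $C_k$ for the set of sums $\sum_{p\in P_k}a_pp$, $a_p\in R$, having finitely many nonzero terms above each action level.
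\item Elements $n(p,q)=n(gp,gq)\in R$, vanishing unless $\A(q)\leq\A(p)$, such that $\partial p=\sum_q n(p,q)q$ lies in $C_{k-1}$ for $p\in P_k$, and such that the operator $\partial(\sum a_pp)=\sum a_p\partial p$ has square zero.
\end{enumerate}

Let $C_{k,t}$ be the span of the elements of $P_k$ of action $t$. This is a finitely generated free module, and it is zero unless $t$ lies in one of finitely many cosets of $\omega(\Gamma_0)$. For $c\in C_k$ let $c_t\in C_{k,t}$ be its component at level $t$, and put
\[ \sigma(c)=\{t\mid c_t\neq0\},\qquad \ell(c)=\max\sigma(c),\qquad \ell(0)=-\infty. \]
The \emph{leading term} of $c\neq 0$ is $c_{\ell(c)}$.

A subset of $\R$ is \emph{right-finite} if it meets each ray $[s,\infty)$ in a finite set, and \emph{left-finite} if its negative is right-finite. Finite unions and sums of right-finite sets are right-finite, and so is the monoid generated by a right-finite subset of $(-\infty,0]$. Each $\sigma(c)$ is right-finite. Since $P$ has finitely many orbits, there is a right-finite $\Theta\subset(-\infty,0]$ with $\sigma(\partial c)\subset\sigma(c)+\Theta$ for all $c$.

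\subsection{Windows}

Let $I\subset\R$ be any interval, and let $\pi_I$ delete the components at levels outside $I$. The subquotient complex associated to $I$ is $C_*^I=\pi_IC_*$, with differential $\partial^I=\pi_I\partial$. We topologize $C_k^I$ by taking the submodules
\[ U_\Sigma=\{c\in C_k^I\mid\sigma(c)\cap\Sigma=\varnothing\},\qquad \Sigma\subset\R\text{ left-finite}, \]
as a base of neighborhoods of zero, and we give $H_k(C_*^I)$ the subquotient topology. If $\omega(\Gamma_0)$ is discrete and $I$ is bounded below, these topologies are discrete. We write $\Hom_c(\cdot,M)$ for the continuous module homomorphisms to a discrete module $M$, that is, those which vanish on an open submodule.

\subsection{The opposite complex with coefficients}

For a module $M$, let $D_{-k}(M)$ consist of the $N$-equivariant functions $d\co P_k\to M$ for which $\sigma(d)=\{\A(p)\mid d(p)\neq0\}$ is left-finite. We call these \emph{cochains}, and put $\ell^{op}(d)=-\min\sigma(d)$. Define
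\[ \Delta\Big(d,\sum a_pp\Big)=\sum a_pd(p)\in M,\qquad (\delta d)(p)=\Delta(d,\partial p). \]
The sum is finite, $\sigma(\delta d)\subset\sigma(d)-\Theta$, and $\Delta(\delta d,c)=\Delta(d,\partial c)$. Moreover
\begin{equation}\label{basic} \Delta(d,c)\neq0\quad\Longrightarrow\quad \ell^{op}(d)+\ell(c)\geq0. \end{equation}
The cochains with $\sigma(d)\subset I$ form a complex $D_*^{-I}(M)$ under $\pi_I\delta$.

The map $d\mapsto\Delta(d,\cdot)$ identifies $D_{-k}^{-I}(M)$ with $\Hom_c(C_k^I,M)$, and identifies the differential with precomposition by $\partial^I$. Indeed, $\Delta(d,\cdot)$ vanishes on $U_{\sigma(d)}$. Conversely, a homomorphism vanishing on $U_\Sigma$ is given by its values on generators, since a chain has only finitely many terms at levels in $\Sigma$. We often write $d(c)$ for $\Delta(d,c)$.

Two choices of $M$ deserve mention. If $M=R[N]$ and $\tau\co R[N]\to R$ extracts the coefficient of the identity, then $d\mapsto\sum\tau(d(p))p$ identifies $D_*(M)$ with the opposite complex $\c^{op}$ of \cite{U10}, and $\tau\Delta$ with the pairing defined there. If $M=\Hom_R(R[N],M_0)$ for an $R$-module $M_0$, then $D_{-k}(M)$ consists of \emph{all} functions $d\co P_k\to M_0$ with $\sigma(d)$ left-finite. This is the opposite complex with coefficients in $M_0$, completed along the level sets. If $M_0$ is an injective cogenerator over $R$, then $M$ is one over $R[N]$.

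\subsection{Pairings}

On homology $\Delta$ induces a pairing
\[ \uD_I\co H_{-k}(D_*^{-I}(M))\times H_k(C_*^I)\to M. \]
It is \emph{nondegenerate} if each nonzero class on either side pairs nontrivially with some class on the other. Recall that an injective module $E$ is a \emph{cogenerator} if the homomorphisms to $E$ separate the points of every module. Examples are a field over itself, $\Z/m$ over itself, and $\Q/\Z$ over $\Z$.

\begin{theorem}\label{main}
Assume that $R[N]$ is left Noetherian, or that $R$ is a field and $N$ is a free group. Then for every $\c$, every interval $I$ and every $k$:
\begin{itemize}
\item[(i)] $H_k(C_*^I)$ is Hausdorff;
\item[(ii)] for every injective module $E$, the pairing induces an isomorphism
\[ H_{-k}(D_*^{-I}(E))\cong\Hom_c\big(H_k(C_*^I),E\big). \]
\end{itemize}
In particular $\uD_I$ is nondegenerate whenever $E$ is an injective cogenerator.
\end{theorem}

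The first hypothesis holds if $R$ is left Noetherian and $N$ is virtually polycyclic \cite{Ha}. It therefore holds for every finitely generated abelian $\Gamma$ and every $\omega$, over any Noetherian ring. The second covers, for instance, the Novikov complex of a non-exact Morse form on a closed surface, taken on the universal cover.

Theorem \ref{main} comes from a criterion for individual complexes. Call $r\geq0$ a \emph{critical length} in degree $k$ if there is $b\in C_{k+1}$ with $\ell(b)-\ell(\partial b)=r$ such that the leading term of $\partial b$ is not the leading term of any $\partial b'$ with $\ell(b')<\ell(b)$. These numbers play the role of the lengths of the finite bars in \cite{UZ}. A ring is \emph{left coherent} if its finitely generated left ideals are finitely presented.

\begin{theorem}\label{criterion}
If $R[N]$ is left coherent, the following conditions on $\c$ are equivalent:
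\begin{itemize}
\item[(a)] assertions (i) and (ii) of Theorem \ref{main} hold for all $I$ and $k$;
\item[(b)] $\uD_I$ is nondegenerate for all $I$, all $k$ and all injective cogenerators $E$;
\item[(c)] there are only finitely many critical lengths in each degree.
\end{itemize}
\end{theorem}

Condition (c) can fail; see Example \ref{idem}.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] Fix $(R,\Gamma,\omega,\deg)$ with $R[N]$ left Noetherian, and fix a module $M$. The pairing $\uD_{(\alpha,\infty)}$ with coefficients in $M$ is nondegenerate for all $\c$, $\alpha$ and $k$ if and only if $M$ is an injective cogenerator.
\item[(ii)] There is a complex over a commutative ring, with $\Gamma\cong\Z^2$ and $N$ trivial, and a cycle $c\in C_0$, with the following property. For every $\alpha<0$ the class of $c$ in $H_0(C_*^{(\alpha,\infty)})$ is nonzero, but it pairs trivially with $H_0(D_*^{(-\infty,-\alpha)}(M))$ for every module $M$.
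\end{itemize}
\end{theorem}

This tells us how far Usher's theorem extends with no change in its statement. A ring is \emph{quasi-Frobenius} if it is left Noetherian and left self-injective. Such a ring is a cogenerator over itself \cite{NY}, and $R[N]$ is quasi-Frobenius if and only if $R$ is quasi-Frobenius and $N$ is finite \cite{Con}.

\begin{cor}\label{verbatim}
Let $R[N]$ be left Noetherian. The $R$-valued pairing of \cite[Theorem 1.3]{U10} is nondegenerate for all $\c$, $\alpha$ and $k$ if and only if $R$ is quasi-Frobenius and $N$ is finite.
\end{cor}

\begin{proof}
Take $M=R[N]$, and let $N$ act on cochains by right multiplication of their values. If $\uD_I(b,a)$ has a nonzero coefficient at $n\in N$, then $\tau\uD_I(b,n^{-1}a)$ and $\tau\uD_I(bn^{-1},a)$ are both nonzero. So $\tau\uD_I$ is nondegenerate exactly when $\uD_I$ is. Now apply Theorem \ref{sharp}(i).
\end{proof}

\subsection{Universal coefficients}

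For the rest of this section we assume the hypothesis of Theorem \ref{main}. For a linearly topologized module $H$, put $\Ext_c(H,M)=\varinjlim_V\Ext^1_{R[N]}(H/V,M)$, where $V$ ranges over the open submodules.

\begin{cor}\label{uct}
If $M$ has injective dimension at most one (for example, if $R[N]=\Z$ and $M$ is arbitrary), then for every $I$ there is an exact sequence
\[ 0\to\Ext_c(H_{k-1}(C_*^I),M)\to H_{-k}(D_*^{-I}(M))\to\Hom_c(H_k(C_*^I),M)\to0. \]
\end{cor}

\begin{proof}
Choose an injective resolution $0\to M\to E^0\to E^1\to0$. The functor $D_*^{-I}$ is exact, because a cochain can be lifted one $N$-orbit at a time without changing its set of levels. By Theorem \ref{main}, the long exact sequence presents $H_{-k}(D_*^{-I}(M))$ as an extension of the kernel of
\[ \Hom_c(H_j(C_*^I),E^0)\to\Hom_c(H_j(C_*^I),E^1) \]
for $j=k$ by its cokernel for $j=k-1$. Since direct limits are exact, these are the groups in the statement.
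\end{proof}

In bounded windows we recover both of the classical pairings.

\begin{cor}
Let $R=\Z$, let $N$ be trivial, and let $I$ be bounded. Then the left and right kernels of the $\Z$-valued pairing $\uD_I$ are the torsion subgroups. Moreover the linking pairing
\[ \operatorname{Tors}H_{-k-1}(D_*^{-I}(\Z))\times\operatorname{Tors}H_k(C_*^I)\to\Q/\Z, \]
which sends $([d],[c])$ to $\frac1m\Delta(x,c)$ when $\pi_I\delta x=md$, is nondegenerate.
\end{cor}

\begin{proof}
If also $\partial^Ib=mc$, then $\Delta(x,c)=\Delta(d,b)$. So the linking pairing is well defined and is unchanged by exchanging $\c$ and $\c^{op}$. It thus suffices to consider a nonzero class $a\in H_k(C_*^I)$. All chains and cochains in the window are finite sums. If $a$ is not torsion, Theorem \ref{main} over $\Q$ gives a rational cocycle that is nonzero on $a$, and we clear denominators. If $a$ is torsion, the theorem gives a $\Q/\Z$-valued cocycle that is nonzero on $a$. Write it as $x/m$ with $x$ integral. Then $\pi_I\delta x=md$ for an integral cocycle $d$, and $[d]$ links $a$ nontrivially.
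\end{proof}

\subsection{Spectral numbers}

For $a\in H_k(C_*)$ let $\rho(a)$ be the infimum of $\ell$ over the representatives of $a$. Define $\rho^{op}(b)$ for $b\in H_{-k}(D_*(M))$ in the same way using $\ell^{op}$, and write $\uD=\uD_{\R}$. The next result extends \cite[Corollary 1.4]{U10}, and the deduction follows the one given there and in \cite{EP}.

\begin{cor}\label{spectral}
Let $E$ be an injective cogenerator. For nonzero $a\in H_k(C_*)$ and nonzero $b\in H_{-k}(D_*(E))$,
\[ \rho(a)=-\min\{\rho^{op}(b')\mid\uD(b',a)\neq0\},\qquad \rho^{op}(b)=-\min\{\rho(a')\mid\uD(b,a')\neq0\}. \]
\end{cor}

\begin{proof}
By (\ref{basic}), $\uD(b,a)\neq0$ implies $\rho^{op}(b)+\rho(a)\geq0$. Since $\uD$ is nondegenerate, it follows that all nonzero classes have finite spectral number.

If $t=\rho(a)$, then $a$ has nonzero image in $H_k(C_*^{[t,\infty)})$. Theorem \ref{main} gives a cocycle $d$ with $\ell^{op}(d)\leq-t$ that is nonzero on $a$, which proves the first formula. If $-t=\rho^{op}(b)$, then $b$ has nonzero image in $H_{-k}(D_*^{-I}(E))$ for $I=(-\infty,t]$. It is therefore nonzero on a cycle $c$ with $\ell(c)\leq t$, which proves the second.
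\end{proof}

Over $\Z$ one would prefer finite coefficients to $\Q/\Z$. Suppose that $R=\Z$, that $\Gamma$ is finitely generated and abelian, and that $N$ is trivial. The Novikov ring $\Lambda$ of $\Gamma_0$ over $\Z$ is then a principal ideal domain \cite[Section 4]{HS}, and each $C_k$ is a free $\Lambda$-module of finite rank. Let $\rho_q(a)$ be the spectral number of the reduction of $a$ modulo $q$, which is $-\infty$ if that reduction vanishes.

\begin{cor}\label{finite}
In this setting, suppose that the $\Lambda$-torsion submodule of $H_k(C_*)$ is annihilated by a positive integer. Then for every nonzero $a\in H_k(C_*)$,
\[ \rho(a)=\max_q\rho_q(a)=-\min_q\min\{\rho^{op}(b)\mid b\in H_{-k}(D_*(\Z/q)),\ \uD(b,a)\neq0\}, \]
where $q$ ranges over the prime powers. If the torsion hypothesis fails, then some nonzero $a$ has $\rho_q(a)=-\infty$ for all $q$.
\end{cor}

\begin{proof}
Put $t=\rho(a)$, and let $c$ represent $a$. Clearly $\rho_q(a)\leq t$. By (\ref{basic}), $\rho^{op}(b)\geq-\rho_q(a)$ for each $b$ in the formula. So it suffices to find a $\Z/q$-valued cocycle with $\ell^{op}\leq-t$ that is nonzero on $c$. The previous proof gives such a cocycle $d$ with values in $\Q/\Z$.

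The module $Q=C_k/\partial C_{k+1}$ has the same torsion submodule as $H_k(C_*)$, because $Q/H_k(C_*)$ embeds in $C_{k-1}$. Let $m>0$ annihilate this torsion. Let $\phi\co C_k\to\Lambda^n$ be the projection onto $Q$ modulo torsion, and let $\psi$ be a $\Lambda$-linear section of $\phi$. The image of $m(1-\psi\phi)$ consists of boundaries, so $m(d-d\psi\phi)=0$.

Give the basis vectors of $\Lambda^n$ action zero. Like $\partial$, the maps $\phi$ and $\psi$ move levels by amounts in a fixed right-finite set. Hence precomposition with them takes cochains to cochains and raises $\ell^{op}$ by a bounded amount. Let $e$ be the part of $d\psi$ at levels above $L$, and put
\[ d'=d-e\phi=(d-d\psi\phi)+(d\psi-e)\phi. \]
This is a cocycle, since $\phi$ kills boundaries. It has finite order, since $d\psi-e$ has finite support. For large $L$ we have $\ell^{op}(d')\leq-t$ and $d'(c)=d(c)\neq0$. One of the primary components of $d'$ is the required cocycle.

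If the hypothesis fails, some $a\neq0$ is annihilated by a prime element $f\in\Lambda$ that divides no positive integer. Then $f$ and $q$ generate the unit ideal, so $a$ is divisible by every $q$.
\end{proof}

The hypothesis holds for the integral Floer complex of a nondegenerate Hamiltonian on a closed symplectic manifold $X$. Indeed, the PSS isomorphism (\cite{PSS} in the semi-positive case, \cite{BX} in general) identifies $H_k(C_*)$ with a finite sum of modules $H_j(X;\Z)\otimes\Lambda$. This proves the formula for $c_\Z$ in the introduction. In the semi-positive case $D_*(\Z/q)$ is the Floer complex over $\Z/q$ of the inverse isotopy (see \cite[Section 1.3]{U10}). The second equality then expresses $c_\Z(a,H)$ exactly in terms of spectral invariants of that isotopy. This should be compared with the estimate of \cite{KS}, which uses integer coefficients on both sides.

\subsection{Boundary depth}

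Let $\beta_{k-1}(\c)$ be the supremum of $0$ and of the numbers $\inf\{\ell(c)\mid\partial c=y\}-\ell(y)$, for nonzero $y\in\partial C_k$. Define $\beta_{-k}(\c^{op};E)$ in the same way for nonzero $x\in\delta D_{-k+1}(E)$. As in \cite{U10}, for $x=\delta d$ and $y=\partial c$ put $\lambda(x,y)=\Delta(x,c)=\Delta(d,y)$.

\begin{cor}
If $E$ is an injective cogenerator, then
\[ \beta_{k-1}(\c)=\beta_{-k}(\c^{op};E)=-\inf\big(\{0\}\cup\{\ell(y)+\ell^{op}(x)\mid\lambda(x,y)\neq0\}\big). \]
\end{cor}

\begin{proof}
Call the right-hand side $\gamma$. If $\lambda(x,y)\neq0$, then (\ref{basic}) gives $\ell(c)\geq-\ell^{op}(x)$ and $\ell^{op}(d)\geq-\ell(y)$ for all primitives $c$ and $d$. So both depths are at least $\gamma$.

Suppose that $t\geq\ell(y)$ and that $y$ has no primitive with $\ell\leq t$. Theorem \ref{main} for $I=(-\infty,t]$ gives $d$ with $\Delta(d,y)\neq0$ and $\ell^{op}(\delta d)<-t$. Thus $\gamma\geq t-\ell(y)$. Likewise, suppose that $-t\geq\ell^{op}(x)$ and that $x$ has no primitive with $\ell^{op}\leq-t$. The theorem for $I=[t,\infty)$ gives $c$ with $\Delta(x,c)\neq0$ and $\ell(\partial c)<t$. Thus $\gamma\geq-t-\ell^{op}(x)$. So both depths are at most $\gamma$.
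\end{proof}

The choice of coefficients matters here. If $\Gamma$ is trivial, $\partial p=2q$, $\partial p'=q$, and $q,p,p'$ have actions $0,1,10$, then the boundary depth over $\Z$ is $10$, while that of $D_*(\Z)$ is $1$.

\section{Proofs of Theorems \ref{main}, \ref{criterion} and \ref{sharp}}\label{proofs}

\subsection{Leading terms of boundaries}

Fix $k$. For $r\geq0$, and with $b$ ranging over $C_{k+1}$, define
\begin{align*}
Z_s^r&=\{b_s\mid\ell(b)\leq s,\ \ell(\partial b)\leq s-r\},\\
Z_s^{>r}&=\{b_s\mid\ell(b)\leq s,\ \ell(\partial b)<s-r\},\\
B_t^r&=\{(\partial b)_t\mid\ell(b)\leq t+r,\ \ell(\partial b)\leq t\},\\
B_t^{<r}&=\{(\partial b)_t\mid\ell(b)<t+r,\ \ell(\partial b)\leq t\}.
\end{align*}
These are the cycle and boundary modules of the action spectral sequence. We have $Z_s^0=C_{k+1,s}$ and $B_t^{<0}=0$, and $r$ is a critical length exactly when $B^r\neq B^{<r}$.

Each of the four families $X=(X_t)_{t\in\R}$ satisfies $gX_t=X_{t-\omega(g)}$ for $g\in\Gamma_0$. Here $g$ acts semilinearly, through conjugation on $R[N]$. So $X$ is determined by its members at finitely many levels. We call $X$ \emph{finitely generated} if each $X_t$ is.

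The module
\[ Y_s^r=\{(b_s,(\partial b)_{s-r})\mid\ell(b)\leq s,\ \ell(\partial b)\leq s-r\} \]
has two projections, which give exact sequences
\begin{equation}\label{two}
0\to B_{s-r}^{<r}\to Y_s^r\to Z_s^r\to0,\qquad 0\to Z_s^{>r}\to Y_s^r\to B_{s-r}^r\to0.
\end{equation}
Consequently
\begin{equation}\label{iso} Z_s^r/Z_s^{>r}\cong B_{s-r}^r/B_{s-r}^{<r}. \end{equation}

\begin{lemma}\label{lifts}
\begin{itemize}
\item[(i)] If $B^r$ is finitely generated, there is a right-finite set $\Xi_r$ such that, for all $t$, each element of $B_t^r$ equals $(\partial b)_t$ for some $b$ with
\[ \ell(b)\leq t+r,\qquad\ell(\partial b)\leq t,\qquad\sigma(b)\cup\sigma(\partial b)\subset t+\Xi_r. \]
\item[(ii)] If $Z^{>r}$ is finitely generated, there is $\ep>0$ such that, for all $s$ and all $x\in Z_s^{>r}$, there is $z\in C_{k+1}$ with $\ell(z-x)<s-\ep$ and $\ell(\partial z)<s-r-\ep$.
\end{itemize}
\end{lemma}

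\begin{proof}
Choose finite generating sets at finitely many levels that determine the family, and lift each generator to a chain as in the definition of the family. Choose $\Xi_r$, or $\ep$, to suit these finitely many chains. The required conditions are preserved by $R[N]$-linear combinations and by the action of $\Gamma_0$.
\end{proof}

\begin{lemma}\label{steps}
\begin{itemize}
\item[(i)] If $R[N]$ is left coherent and $Z^r$ and $B^{<r}$ are finitely generated, then so are $B^r$ and $Z^{>r}$.
\item[(ii)] If $Z^{>r}$ is finitely generated, then $B^{r+\ep}=B^r$ for some $\ep>0$.
\item[(iii)] If $B^r$ is finitely generated and $B^{<r'}=B^r$, where $r<r'<\infty$, then $Z^{r'}=Z^{>r}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (\ref{iso}), $B^r$ is finitely generated. The module $B_{s-r}^r/B_{s-r}^{<r}$ is a finitely generated submodule of the finitely presented module $C_{k,s-r}/B_{s-r}^{<r}$, so by coherence it is finitely presented. Hence the kernel $Z_s^{>r}$ of the surjection onto it from $Z_s^r$ is finitely generated.

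(ii) Take $\ep$ from Lemma \ref{lifts}(ii). Suppose that $\ell(b)\leq t+r+\ep$ and $\ell(\partial b)\leq t$. If $s=\ell(b)>t+r$, then $b_s\in Z_s^{>r}$. Let $z$ be the lift of $b_s$ given by that lemma. Then
\[ \ell(z-b_s)<s-\ep\leq t+r,\qquad\ell(\partial z)<s-r-\ep\leq t. \]
Replacing $b$ by $b-z$ thus removes one of the finitely many levels of $b$ above $t+r$ and creates no new one there. It does not change $\partial b$ at levels $t$ and above. Repeating this shows that $(\partial b)_t\in B_t^r$.

(iii) Clearly $Z^{r'}\subset Z^{>r}$. Suppose that $\ell(z)\leq s$ and $\ell(\partial z)<s-r$. If $t=\ell(\partial z)>s-r'$, then $(\partial z)_t\in B_t^{<r'}=B_t^r$. Subtract from $z$ the corresponding chain $b$ of Lemma \ref{lifts}(i). This lowers $\ell(\partial z)$, and it does not change $z_s$, because $\ell(b)\leq t+r<s$. As we repeat this step, the levels of $\partial z$ remain in a fixed right-finite set, namely the sum of the original $\sigma(\partial z)$ and the monoid generated by $\Xi_r\cap(-\infty,0]$. After finitely many steps we therefore have $\ell(\partial z)\leq s-r'$, so $z_s\in Z_s^{r'}$.
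\end{proof}

\begin{prop}\label{sequence}
Let $R[N]$ be left coherent. There is a finite or infinite sequence $0=r_0<r_1<\cdots$ with the following properties.
\begin{itemize}
\item[(i)] $B^{r_j}$, $Z^{r_j}$ and $Z^{>r_j}$ are finitely generated, and $r_j$ is a critical length for $j\geq1$.
\item[(ii)] If $r_j$ is not the last term, then $B^{<r_{j+1}}=B^{r_j}$ and $Z^{r_{j+1}}=Z^{>r_j}$.
\item[(iii)] If $r_j$ is the last term, then $B^r=B^{r_j}$ for all $r\geq r_j$.
\end{itemize}
In particular, the sequence is finite if and only if there are finitely many critical lengths in degree $k$.
\end{prop}

\begin{proof}
Suppose that $r_j$ has been defined, with $Z^{r_j}$ and $B^{<r_j}$ finitely generated; this holds for $j=0$. By Lemma \ref{steps}(i) and (ii), $B^{r_j}$ and $Z^{>r_j}$ are finitely generated, and
\[ r_{j+1}=\inf\{r>r_j\mid B^r\neq B^{r_j}\} \]
is strictly greater than $r_j$. If $r_{j+1}=\infty$ we stop. Otherwise $B^{<r_{j+1}}=B^{r_j}$, and Lemma \ref{steps}(iii) gives $Z^{r_{j+1}}=Z^{>r_j}$. Both are finitely generated, so the induction continues. Applying Lemma \ref{steps}(i) and (ii) at $r_{j+1}$, we find that $B^r$ is constant on some interval $[r_{j+1},r_{j+1}+\ep]$. Hence $B^{r_{j+1}}\neq B^{r_j}$, and $r_{j+1}$ is critical.
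\end{proof}

\begin{prop}\label{finitely}
Under either hypothesis of Theorem \ref{main}, $R[N]$ is left coherent and there are finitely many critical lengths in each degree.
\end{prop}

\begin{proof}
The families $B^{r_j}$ increase strictly, and they are determined by their members at finitely many fixed levels. In the Noetherian case the sequence is therefore finite.

If $R$ is a field and $N$ is free, then $R[N]$ is a free ideal ring \cite{Co,Le}. We use two facts about such rings \cite[Chapter 2]{Co}. First, submodules of free modules are free and have a well-defined rank; in particular the ring is coherent. Second, for each $n$, a free module satisfies the ascending chain condition on submodules generated by at most $n$ elements.

For a finitely generated family $X$, let $\rk X$ be the sum of the ranks of the $X_t$, taking one $t$ from each coset of $\omega(\Gamma_0)$. The sequences (\ref{two}) split, so
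\[ \rk Z^{r_j}+\rk B^{<r_j}=\rk Z^{>r_j}+\rk B^{r_j}. \]
By Proposition \ref{sequence}(ii) this number is independent of $j$, and so equals $\rk Z^0$. Thus every $B_t^{r_j}$ is generated by at most $\rk Z^0$ elements, and again the sequence is finite.
\end{proof}

\subsection{Division in a window}\label{divsec}

In this subsection and the next two, we assume that $R[N]$ is left coherent and that $\c$ has finitely many critical lengths in each degree. Let $\Xi$ be the union of $\{0\}$ and the finitely many sets $\Xi_{r_j}$. Let $\Pi$ be the monoid generated by $\Xi\cap(-\infty,0]$, and put $\Omega=\Pi+\Xi$. These three sets are right-finite. Fix an interval $I$ and write $\mathcal B=\partial^IC_{k+1}^I$.

\begin{lemma}\label{standard}
If $0\neq y\in\mathcal B$ and $t=\ell(y)$, there is $b\in C_{k+1}^I$ such that $\partial^Ib$ has the same leading term as $y$, and
\[ \sigma(b)\subset t+\Xi,\qquad\sigma(\partial^Ib)\subset t+\Pi. \]
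\end{lemma}

\begin{proof}
Write $y=\partial^Ib'$ with $b'\in C_{k+1}^I$. The chain $\partial b'$ has no levels above $I$, so its leading term is $y_t$. Thus $y_t\in B_t^r$ for $r=\ell(b')-t\geq0$. By Proposition \ref{sequence}, $B^r=B^{r_j}$ for some $r_j\leq r$. Lemma \ref{lifts}(i) gives $b''$ with $\ell(b'')\leq\ell(b')$ and $\sigma(b'')\subset t+\Xi$, such that $\partial b''$ has leading term $y_t$ and levels in $t+\Pi$. Put $b=\pi_Ib''$. Since $b''-b$ lies entirely below $I$, we have $\partial^Ib=\pi_I\partial b''$.
\end{proof}

Call a nonzero chain of $C_k^I$ \emph{reduced} if its leading term is not the leading term of an element of $\mathcal B$.

\begin{lemma}\label{division}
Every $c\in C_k^I$ can be written as $c=\partial^Ib+c'$, where $b\in C_{k+1}^I$ satisfies $\sigma(b)\subset\sigma(c)+\Omega$, and $c'$ is either zero or reduced. If $c\in\mathcal B$, then $c'=0$.
\end{lemma}

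\begin{proof}
Put $c^0=c$. If $c^j$ is zero or reduced, stop. Otherwise Lemma \ref{standard} gives $b^j$ such that $c^{j+1}=c^j-\partial^Ib^j$ has $\ell(c^{j+1})<\ell(c^j)$. By induction $\sigma(c^j)\subset\sigma(c)+\Pi$, and hence $\sigma(b^j)\subset\sigma(c)+\Omega$.

If the process stops, let $b$ be the sum of the $b^j$. If it does not, then $\ell(c^j)\to-\infty$, because $\sigma(c)+\Pi$ is right-finite. Then also $\ell(b^j)\leq\ell(c^j)+\max\Xi\to-\infty$. So $b=\sum_jb^j$ is a chain, and $c=\partial^Ib$. The last assertion holds because no element of $\mathcal B$ is reduced.
\end{proof}

\subsection{Nondegeneracy on the right}\label{right}

We show that $H_k(C_*^I)$ is Hausdorff. By Lemma \ref{division}, a nonzero class has a reduced representative $c$. Put $t=\ell(c)$ and $\Sigma=t-\Pi$. This is a left-finite set with least element $t$. It suffices to show that
\[ c\notin\mathcal B+U_\Sigma. \]

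Suppose otherwise. Then there is $y\in\mathcal B$ that agrees with $c$ at every level in $\Sigma$. Thus $y_t=c_t\neq0$, and $y$ vanishes at the other levels in $\Sigma$. If $s=\ell(y)>t$, it follows that $s\notin\Sigma$. Since $\Sigma-\Pi=\Sigma$, the set $s+\Pi$ is then disjoint from $\Sigma$. Subtracting from $y$ the boundary provided by Lemma \ref{standard} therefore lowers $\ell(y)$ without changing $y$ at any level in $\Sigma$.

As we repeat this step, the levels stay in the sum of the original $\sigma(y)$ and $\Pi$, which is right-finite. After finitely many steps we obtain an element of $\mathcal B$ with leading term $c_t$. This is impossible, since $c$ is reduced.

\subsection{Nondegeneracy on the left}\label{left}

Let $E$ be injective. We use the following observation twice. If $W\subset C_j^I$ is a submodule and $\phi\co W\to E$ vanishes on $W\cap U_\Sigma$, then $\phi$ is the restriction of an element of $D_{-j}^{-I}(E)$. To see this, extend the induced map from $W/(W\cap U_\Sigma)$ to $C_j^I/U_\Sigma$.

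A cocycle $d$ vanishes on $U_{\sigma(d)}$, so it defines a continuous functional on homology. This gives a map
\begin{equation}\label{themap} H_{-j}(D_*^{-I}(E))\to\Hom_c(H_j(C_*^I),E). \end{equation}
A continuous functional on homology pulls back to a continuous functional on the cycles. By the observation, the latter extends to a cochain. This cochain vanishes on boundaries, so it is a cocycle. Thus (\ref{themap}) is surjective.

For injectivity take $j=k+1$, and suppose that the cocycle $d$ vanishes on all cycles of $C_{k+1}^I$. Then $\phi(\partial^Ib)=d(b)$ defines a homomorphism $\phi\co\mathcal B\to E$. The set $\Sigma=\sigma(d)-\Omega$ is left-finite. If $y\in\mathcal B\cap U_\Sigma$, Lemma \ref{division} gives a primitive $b$ of $y$ with $\sigma(b)\subset\sigma(y)+\Omega$. This set is disjoint from $\sigma(d)$, so $\phi(y)=d(b)=0$. By the observation, $\phi$ extends to some $x\in D_{-k}^{-I}(E)$. Then $d=x\circ\partial^I$ is a coboundary.

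Since $k$ was arbitrary, this proves that (c) implies (a) in Theorem \ref{criterion}. Next, (a) implies (b). Indeed, nondegeneracy on the left is the injectivity of (\ref{themap}). On the right, a nonzero class survives in the quotient by some open submodule, and a cogenerator detects it there. Together with Proposition \ref{finitely}, this proves Theorem \ref{main}.

\subsection{Necessity of the hypotheses}

By Proposition \ref{sequence}, the remaining implication of Theorem \ref{criterion}, that (b) implies (c), follows from the next statement. It holds over every ring.

\begin{prop}\label{converse}
Suppose that there is an infinite sequence $r_1<r_2<\cdots$ of critical lengths in degree $k$. Then for some interval $I$ and some injective cogenerator $E$, there is a nonzero class in $H_{-k-1}(D_*^{-I}(E))$ that pairs trivially with $H_{k+1}(C_*^I)$.
\end{prop}

\begin{proof}
By (\ref{iso}), for each $j$ there is a level $s$ with $Z_s^{r_j}\neq Z_s^{>r_j}$. Translating by $\Gamma_0$ and passing to a subsequence, we may take $s$ independent of $j$. Choose $b^j\in C_{k+1}$ with
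\[ \ell(b^j)\leq s,\qquad\ell(\partial b^j)\leq s-r_j,\qquad b^j_s\notin Z_s^{>r_j}. \]
Put $r_\infty=\lim r_j\in(0,\infty]$, $I=(s-r_\infty,s]$ and $W=\bigcap_jZ_s^{>r_j}$. Embed $C_{k+1,s}/W$ in an injective cogenerator $E$, and let $d\in D_{-k-1}^{-I}(E)$ send a chain $b$ to the class of $b_s$.

A cycle $b$ of $C_{k+1}^I$ has $\ell(\partial b)\leq s-r_\infty$, so $b_s\in W$ and $d(b)=0$. Thus $d$ is a cocycle that pairs trivially with homology. Suppose that $d=x\circ\partial^I$. The set $\sigma(x)\subset I$ is empty or has a least element, so for large $j$ it lies above $s-r_j$. For such $j$ we get $d(\pi_Ib^j)=x(\pi_I\partial b^j)=0$. This contradicts $b^j_s\notin W$.
\end{proof}

\begin{example}\label{idem}
Let $\Gamma=N\times(\Z+\sqrt2\,\Z)$, with $\omega$ the projection to the second factor and $\deg=0$. Write the elements of the second factor as $T^\gamma$. Suppose that $R[N]$ contains nonzero orthogonal idempotents $e_1,e_2,\ldots$. Take generators $p$ and $q$ of degrees $1$ and $0$, both of action zero, with $\partial p=fq$ for $f=\sum_{n\geq1}e_nT^n$.

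Then $\partial(e_np)=e_nT^nq$. If $\lambda$ has only positive exponents, then $\lambda fe_n=\lambda e_nT^n$ has no $T^n$ term, so the $T^n$ coefficient of $\lambda f$ is not $e_n$. Hence every positive integer is a critical length, and Proposition \ref{converse} applies. One can take $N$ trivial and $R$ an infinite product of fields, which is coherent. One can also take $R=\Q$ and $N=(\Z/2)\wr\Z$. So even over a field, Theorem \ref{main} does not extend to all finitely generated deck groups.
\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) One direction is Theorem \ref{main}. For the other, let $J$ be a left ideal of $R[N]$, with generators $a_1,\ldots,a_m$. Let $P$ be freely generated by $p_1,\ldots,p_m$, of degree $1$ and action $1$, and $q$, of degree $0$ and action $0$. Put $\partial p_i=a_iq$ and $I=(-1,\infty)$.

The $N$-orbits of these generators span a complex $W=(R[N]^m\to R[N])$. It is a direct summand of $C_*^I$, complementary to the chains supported on the remaining orbits. The corresponding summand of $D_*^{-I}(M)$ is $\Hom(W,M)$, and nondegeneracy passes to this pair of summands.

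A homomorphism $J\to M$ pulls back to a cocycle on $W_1$ that vanishes on cycles. By nondegeneracy on the left this cocycle is a coboundary, which means that the homomorphism extends to $R[N]$. So $M$ is injective, by Baer's criterion. By nondegeneracy on the right, the homomorphisms to $M$ separate the points of $H_0(W)=R[N]/J$. Thus every nonzero cyclic module has a nonzero map to $M$. Since $M$ is injective, it is a cogenerator.

(ii) Let $K$ be a field. Let $F$ be the commutative $K$-algebra with basis $1,z,x_1,x_2,\ldots$ and products
\[ x_n^2=z,\qquad x_nx_m=0\quad(n\neq m),\qquad zx_n=z^2=0. \]
(This algebra is a known example in ring theory, due to Camillo; see \cite{NY}.) Put $R=F[y_1,y_2,\ldots]$. Let $\Gamma=\Z+\sqrt2\,\Z$, with $\omega$ the inclusion and $\deg=0$, and choose positive elements $\ep_n\in\Gamma$ decreasing to zero. Take generators $p$ and $q$ of degrees $1$ and $0$, both of action zero, and put
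\[ \partial p=fq,\qquad f=\sum_{n\geq1}x_n(y_n-T^{\ep_n})T^n,\qquad c=zq. \]

The substitution $y_n\mapsto T^{\ep_n}$ defines a homomorphism $\chi$ from the Novikov ring over $R$ to the Novikov ring over $F$. It never lowers exponents, it fixes $z$, and it kills $f$. Suppose that $z=\lambda f+\mu$, where $\mu$ has only positive exponents. Then $z=\chi(\mu)$ would have only positive exponents, which is false. So $c$ is not homologous to a chain with $\ell<0$, and its class in $H_0(C_*^{(\alpha,\infty)})$ is nonzero for every $\alpha<0$.

On the other hand, for each $n$,
\[ \partial\big(x_nT^{-n-\ep_n}p\big)=zy_nT^{-\ep_n}q-c. \]
So $c$ is homologous to a chain concentrated at the level $\ep_n$. If $d$ is a cocycle with coefficients in any module, then $\ep_n\notin\sigma(d)$ for large $n$, because $\sigma(d)$ is left-finite. Hence $\Delta(d,c)=0$.
\end{proof}

In this last example $\rho([c])=0$, although $[c]$ pairs trivially with every class. So Corollary \ref{spectral} also fails over arbitrary rings, for every choice of coefficients.

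\end{document}
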